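# Gaussian statistics and exact shape of the eigenfunctions of a central system coupled to a chaotic environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting probability law of the energy eigenfunctions (EFs) of a $d$-level system coupled to an $N$-level environment. The interaction has product form, and its environmental factor is a Gaussian random matrix with a smooth variance profile. At any fixed coupling strength, we prove that the components of typical bulk EFs in the uncoupled energy basis become Gaussian as $N\to\infty$. They are independent between different environmental levels and between neighboring eigenstates, and their $d\times d$ covariance is given by a self-consistent equation. The result covers both the peak and the tails of an EF, with an error that decays as a power of $N$. As applications, we obtain the weak-coupling line shape, the weight of the nonperturbative part, and the state of the central system in a single total eigenstate.

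## I. Introduction

A small quantum system in contact with a large chaotic environment is the standard setting for decoherence and thermalization. Both phenomena depend on the eigenstates of the total system. Berry's conjecture [2] suggests that their components are Gaussian under a smooth envelope, and this picture underlies the eigenstate thermalization hypothesis [3].

Wang, Li, Wang, and Wang [1] recently studied these EFs with a semiperturbative theory, which splits an EF into a nonperturbative (NPT) part and a perturbative (PT) part. They estimated the width of the NPT part and obtained, for the PT part,

$$
C^n_{\alpha i}\simeq \frac{J^n_{\alpha i}}{E_n-E^0_{\alpha i}}. \tag{1}
$$

Here $E^0_{\alpha i}$ is the uncoupled energy, and the $J^n_{\alpha i}$ are argued to have random phases. The derivation requires an upper bound on the coupling. It gives neither the distribution of $J^n_{\alpha i}$ nor the EF inside the NPT region.

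Other work treats parts of the problem. Lorentzian envelopes are familiar in random-matrix models of thermalization [3–5]. For a product interaction, Lebowitz and Pastur [6] rigorously computed the reduced state averaged over a macroscopic energy window. Gaussian laws for individual eigenvectors are known for Wigner matrices, with or without a deformation [7,8], including the Rosenzweig–Porter model [8,9].

The methods behind those Gaussian laws rely on noise in all directions of matrix space. A product interaction randomizes only about $1/d^2$ of these directions, so they do not apply when $d\ge2$. For related block matrices with degenerate noise, local laws are known [10]. Guionnet, Huang, and Wang [11] have recently added weak quantum ergodicity and eigenvalue universality. To our knowledge, the distribution of the EF components has remained open.

The purpose of this paper is to derive that distribution. The idea is to move a few nearby environmental levels to exactly the same energy. This hardly changes a typical eigenstate, but it creates an exact rotational symmetry, which forces the components to be Gaussian. Local rotational invariance has been used as a postulate in Ref. [12]; here the invariance we need is proved.

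Sections II and III give the assumptions and the main results. Section IV establishes the average shape, Sec. V bounds the level spacings, and Sec. VI proves the Gaussian law. Applications follow in Sec. VII and a discussion in Sec. VIII. Technical proofs are in the appendices.

## II. Preliminary discussions

### A. Basic notations

The total Hamiltonian acts on $\mathbb R^d\otimes\mathbb R^N$ and reads

$$
H=h\otimes 1+1\otimes D+\lambda X\otimes W. \tag{2}
$$

The central system has Hamiltonian $h=\sum_\alpha h_\alpha|\alpha\rangle\langle\alpha|$, and the environment has Hamiltonian $D=\sum_i e_i|i\rangle\langle i|$. The dimension $d$ and the coupling $\lambda\neq0$ are fixed. We absorb $\lambda$ into $X$ except when discussing weak coupling.

The eigenstates $|n\rangle$ are real, with energies $E_n$ in increasing order. We write

$$
C^n_{\alpha i}=\langle\alpha i|n\rangle,\qquad \psi^n_i=(C^n_{\alpha i})_{\alpha=1}^d\in\mathbb R^d .
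$$

Each eigenstate carries an independent random sign. In a degenerate eigenspace the basis is chosen uniformly at random.

The resolvent $G=(H-z)^{-1}$, with $z=E+i\eta$, has $d\times d$ blocks $G_{ij}$. Positive constants $c,C$ do not depend on $N$. We write $Y\prec Z$, or $Y=O_\prec(Z)$, if for all $\varepsilon,K>0$ the bound $|Y|\le N^\varepsilon Z$ fails with probability at most $N^{-K}$ for large $N$.

### B. Assumptions of restriction

- **R1.** The $h_\alpha$ are distinct. The matrix $X\ne0$ is real symmetric, and the graph joining $\alpha$ to $\beta$ whenever $X_{\alpha\beta}\neq0$ is connected.

- **R2.** The $e_i$ are deterministic and lie in a compact interval $\mathcal J$. There are a smooth, strictly positive probability density $\nu$ on $\mathcal J$ and a $\kappa\in(0,1/4]$ such that
$$
\sup_x\Big|\frac1N\#\{i:e_i\le x\}-\int^x\nu(e)\,de\Big|\le CN^{-\kappa}. \tag{3}
$$

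- **R3.** $W_{ij}=a(e_i,e_j)\,g_{ij}$, where $g$ belongs to the Gaussian orthogonal ensemble (GOE), with $\mathbb E g_{ij}^2=(1+\delta_{ij})/N$. The function $a$ is smooth, symmetric and strictly positive. We put $s=a^2$.

Assumption R2 does not constrain the local level statistics, so Poisson and Wigner–Dyson spectra are both allowed. Assumption R3 allows a banded interaction with arbitrarily small positive tails.

The choice $s(e,e')=\sigma^2/\sqrt{\nu(e)\nu(e')}$ gives the model of Ref. [1] with Gaussian matrix elements. The qubit model simulated there is also included, after conditioning on its environmental levels.

## III. The model and main results

### A. The self-consistent envelope

For a matrix function $Y$ on $\mathcal J$, define

$$
\mathcal S[Y](e)=\int s(e,e')Y(e')\nu(e')\,de'.
$$

Consider the matrix Dyson equation

$$
M(e,z)=\big[h+e-z-Xm(e,z)X\big]^{-1},\qquad m=\mathcal S[M]. \tag{4}
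$$

For constant $s$ this is the equation of Ref. [6]. For $\eta>0$ it has exactly one continuous solution with $\operatorname{Im}M>0$ [13]. This solution is the Stieltjes transform of a positive matrix-valued measure whose total mass is the identity matrix.

Uniqueness gives $M^T=M$, so $\operatorname{Im}M$ is real and symmetric. With $B=\operatorname{Im}m$, Eq. (4) implies

$$
\operatorname{Im}M=M\Theta M^*=M^*\Theta M,\qquad \Theta=\eta+XBX. \tag{5}
$$

At $z=E+i0$ we define

$$
\varrho(E)=\frac1\pi\int\operatorname{tr}\operatorname{Im}M\,\nu\,de,\qquad
\Sigma(e,E)=\frac{\operatorname{Im}M(e,E)}{\pi\varrho(E)}. \tag{6}
$$

Thus $N\varrho$ is the total density of states, and $\int\operatorname{tr}\Sigma\,\nu\,de=1$.

We call $E$ *regular* if, along some sequence $\eta\downarrow0$, the function $m(\cdot,E+i\eta)$ converges uniformly to a limit with $B(e)>0$ for all $e$.

**Proposition 1.** (a) The regular energies form an open set.

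(b) At every coupling, Lebesgue-almost every $E$ with $\varrho(E)>0$ is regular.

(c) If all the $E-h_\alpha$ are interior to $\mathcal J$, then $E$ is regular for all sufficiently small $\lambda$.

The proof is in Appendices A and C. From now on $I$ is a compact interval of regular energies. We also fix a slightly larger such interval $I'$, with $I$ in its interior.

### B. Main results

The first result is the joint law of the components.

**Theorem 1.** Fix positive integers $p$ and $r$. Let $i_1,\dots,i_r$ be distinct environmental levels, which may depend on $N$, and put

$$
\Xi_n=\big(\sqrt N\,\psi^{n+q}_{i_l}\big)_{1\le l\le r,\;0\le q<p}.
$$

Let $\Xi(E)$ be an array of independent centered Gaussian vectors, the entry $(l,q)$ having covariance $\Sigma(e_{i_l},E)$. For a function $f$ with supremum norm and Lipschitz constant at most $1$, put $\bar f(E)=\mathbb E f(E,\Xi(E))$. Then

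$$
\Big|\,\mathbb E\,\frac1N\sum_{n:\,E_n\in I}\big[f(E_n,\Xi_n)-\bar f(E_n)\big]\Big|\le CN^{-c}, \tag{7}
$$

uniformly in $f$ and in $i_1,\dots,i_r$.

The sum contains $N\int_I\varrho\,dE+o(N)$ terms, so Eq. (7) describes a typical eigenstate in $I$. The Gaussian law is also visible within a single eigenstate.

**Corollary 1.** Let $f$ be bounded and Lipschitz on $\mathbb R^d$. Let $\bar f_i(E)$ be its mean under the centered Gaussian law with covariance $\Sigma(e_i,E)$. For every deterministic set $\mathcal I$ of environmental levels,

$$
\mathbb E\,\frac1N\sum_{E_n\in I}\Big|\frac1{|\mathcal I|}\sum_{i\in\mathcal I}\big[f(\sqrt N\psi_i^n)-\bar f_i(E_n)\big]\Big|^2\le C\big(|\mathcal I|^{-1}+N^{-c}\big). \tag{8}
$$

The second result concerns the average shape. For a Hermitian matrix function $\varphi$ on $\mathcal J$, let $\|\varphi\|$ be its supremum norm plus its Lipschitz constant. Define

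$$
A_\varphi=\sum_i\varphi(e_i)\otimes|i\rangle\langle i|,\qquad
\bar\varphi(E)=\int\operatorname{tr}[\varphi(e)\Sigma(e,E)]\,\nu\,de .
$$

**Theorem 2.** With $\eta_*=N^{-\kappa/4}$,

$$
\mathbb E\,\frac1N\sum_{\substack{E_n\in I\\ |E_u-E_n|\le\eta_*}}\big|\langle n|A_\varphi|u\rangle-\bar\varphi(E_n)\delta_{nu}\big|^2\le C\eta_*\|\varphi\|^2. \tag{9}
$$

Theorem 1 is the main advance. Theorem 2 adapts the known two-resolvent approach to quantum ergodicity [11,14] to the present model.

## IV. Average shape of EFs

This section records two resolvent estimates and then proves Theorem 2. All estimates hold on any compact interval of regular energies, so we use them on $I'$ as well.

### A. Stability and local law

On continuous matrix functions with the supremum norm, define the compact operators

$$
\mathcal B[Y]=\mathcal S[MXYXM],\qquad \mathcal T[Y]=\mathcal S[MXYXM^*]. \tag{10}
$$

**Lemma 1.** For $E\in I'$ the following hold.

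(i) For $\eta\ge0$, $M$ is bounded and Lipschitz in $(e,z)$, and $\|(1-\mathcal B)^{-1}\|\le C$.

(ii) For $0<\eta\le1$, $\|(1-\mathcal T)^{-1}\|\le C/\eta$.

(iii) At $\eta=0$, the kernel of $1-\mathcal T$ is spanned by $B$.

**Lemma 2.** Fix $\varepsilon>0$. Uniformly for $E\in I'$ and $N^{-1+\varepsilon}\le\eta\le1$,

$$
\max_i\|G_{ii}-M(e_i,z)\|\prec N^{-\kappa}+(N\eta)^{-1/2}. \tag{11}
$$

Every interval of length $1/N$ in $I'$ contains $O_\prec(1)$ eigenvalues. If $|y\rangle=\sum_j b_jg_{ij}|j\rangle$ with bounded deterministic $b_j$, then

$$
|\psi_i^n|+|\langle y|n\rangle|\prec N^{-1/2}\qquad\text{for all }E_n\in I', \tag{12}
$$

where $\langle y|n\rangle$ is a vector in $\mathbb R^d$.

The lemmas are proved in Appendices A and B.

### B. Proof of Theorem 2

Take $\|\varphi\|\le1$ and $z=E+i\eta_*$. Subtract a constant from $\varphi$ so that $\bar\varphi(E)=0$, and write $A=A_\varphi$.

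Let $(G',M')$ stand for either $(G,M)$ or $(G^*,M^*)$. Define

$$
T=GAG',\qquad m_N(e)=\frac1N\sum_j s(e,e_j)G_{jj},\qquad t_N(e)=\frac1N\sum_j s(e,e_j)T_{jj},
$$

and put $t=\mathbb E\,t_N$. A subscript $i$ on a function means evaluation at $e_i$.

Equations (2) and (4) give the exact identity

$$
T_{ii}=M_i\varphi_iG'_{ii}-M_iX\Big(m_iXT_{ii}+\sum_jW_{ij}T_{ji}\Big).
$$

Gaussian integration by parts gives

$$
\mathbb E\sum_jW_{ij}T_{ji}=-\mathbb E\big[m_N(e_i)XT_{ii}+t_N(e_i)XG'_{ii}\big]+O(N^{-1}\eta_*^{-3}).
$$

The remainder is $-N^{-1}\sum_js(e_i,e_j)\,\mathbb E(G_{ji}XT_{ji}+T_{ji}XG'_{ji})$, which is bounded by the Cauchy–Schwarz inequality.

Now insert Eq. (11) and $\|T\|\le C\eta_*^{-2}$. Since $N^{-\kappa}=\eta_*^4$, we obtain

$$
\mathbb E\,T_{ii}=M_i\big[\varphi_i+Xt_iX\big]M'_i+O(\eta_*). \tag{13}
$$

Multiply by $s(e,e_i)/N$ and sum over $i$. The Lipschitz norm of $t$ is $O(\eta_*^{-2})$, so Eq. (3) allows us to replace the sum by an integral. This gives

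$$
(1-\mathcal K)t=\mathcal S[M\varphi M']+O(\eta_*),
$$

where $\mathcal K=\mathcal B$ in the first case and $\mathcal K=\mathcal T$ in the second.

In the first case, Lemma 1(i) shows that $t$ is bounded. In the second case, consider at $\eta=0$ the nonzero functional

$$
\mathcal L[Y]=\int\operatorname{tr}\big[XYX\operatorname{Im}M\big]\nu\,de .
$$

The symmetry of $s$ and Eq. (5) give

$$
\mathcal L\big[\mathcal S[MYM^*]\big]=\int\operatorname{tr}[Y\operatorname{Im}M]\,\nu\,de .
$$

Hence $\mathcal L\circ\mathcal T=\mathcal L$. Moreover $\mathcal L$ annihilates $\mathcal S[M\varphi M^*]$, because $\bar\varphi(E)=0$.

By Lemma 1(iii) and the Fredholm alternative, the equation $(1-\mathcal T)t_0=\mathcal S[M\varphi M^*]$ has a solution at $\eta=0$. It can be chosen bounded uniformly in $E$, since the operator depends continuously on $E$ and its kernel has constant dimension. At $\eta=\eta_*$ we then have $(1-\mathcal T)(t-t_0)=O(\eta_*)$. Lemma 1(ii) shows that $t$ is again bounded.

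Equation (13) now gives $|\mathbb E\operatorname{tr}(GAG'A)|\le CN$ in both cases. Therefore

$$
\mathbb E\operatorname{tr}\big[(\operatorname{Im}G)A(\operatorname{Im}G)A\big]\le CN.
$$

In the eigenbasis this trace is a sum of nonnegative terms. Keeping those with $|E_n-E|\le\eta_*$ and $|E_u-E|\le2\eta_*$, we find

$$
\mathbb E\sum|\langle n|A|u\rangle|^2\le CN\eta_*^2 .
$$

Cover $I$ by $O(1/\eta_*)$ such windows. In each, $\bar\varphi(E_n)-\bar\varphi(E)=O(\eta_*)$. Summing over the windows proves Eq. (9). ∎

## V. A lower bound on level spacings

To move environmental levels without mixing eigenstates, we must know that few spacings are small. We use one Gaussian integration by parts, in the spirit of the loop equations of Ref. [15]. The test function is nearly convex, so the singular terms have a definite sign.

**Lemma 3.** For $0<\tau\le1/2$, every $\varepsilon>0$, and large $N$,

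$$
\mathbb E\,\#\{n:E_n\in I,\ E_{n+1}-E_n\le\tau/N\}\le N^{1+\varepsilon}\tau+CN\eta_*. \tag{14}
$$

*Proof.* Let $\chi\ge0$ be smooth, equal to $1$ near $I$, and supported in the interior of $I'$. Let $\zeta$ be an even smooth cutoff, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Define

$$
\phi(x)=\zeta(x)\sqrt{x^2+\tau^2},\qquad
\Phi(x,y)=\frac1N\,\chi\Big(\frac{x+y}2\Big)\,\phi\big(N(x-y)\big).
$$

Uniformly in $\tau$, we have $|\partial_1\Phi|\le C$, and the Hessian satisfies $\Phi''\ge-CN$. Also $\partial_1^2\Phi\ge N/(3\tau)$ when $y\in I$ and $|x-y|\le\tau/N$.

The function

$$
F(H)=\sum_{n,v}\Phi(E_n,E_v)=\operatorname{tr}\Phi(H\otimes1,1\otimes H)
$$

is smooth in $H$. Let $V=X\otimes W'$, where $W'$ is an independent copy of $W$. Integration by parts gives

$$
\mathbb E\,F'(H)[X\otimes W]=\mathbb E\,F''(H)[V,V]. \tag{15}
$$

In the eigenbasis of $H$, second-order perturbation theory gives

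$$
F''[V,V]=\sum_{n,v}\Phi''(E_n,E_v)[V_{nn},V_{vv}]+2\sum_{n\ne u}\sum_vQ_{nuv}V_{nu}^2, \tag{16}
$$

$$
Q_{nuv}=\frac{\partial_1\Phi(E_n,E_v)-\partial_1\Phi(E_u,E_v)}{E_n-E_u}.
$$

The first sum contains the Hessian as a quadratic form. At a degeneracy, the quotient $Q_{nuv}$ is read as a derivative.

Put $w_{nu}=N\,\mathbb E_{W'}V_{nu}^2$ and $K_{ij}=(\psi_i^n)^TX\psi_j^u$. Then

$$
w_{nu}=\frac12\sum_{i,j}s(e_i,e_j)(K_{ij}+K_{ji})^2\le C .
$$

By Lemma 2, only $O_\prec(N)$ pairs $(E_n,E_v)$ lie in the support of $\Phi$. Since $\|W\|\prec1$, the first derivative in Eq. (15) is $O_\prec(N)$. After averaging over $W'$, the negative part of the first sum in Eq. (16) is also $O_\prec(N)$.

In the second sum,

$$
Q_{nuv}\ge-C\min\big(N,|E_n-E_u|^{-1}\big),
$$

and $Q_{nuv}$ vanishes unless $(E_n,E_v)$ or $(E_u,E_v)$ lies in the support of $\Phi$. For $E_n$ near the support of $\chi$, Lemma 2 gives $\sum_u\min(N,|E_n-E_u|^{-1})\prec N$. The averaged negative part of this sum is therefore $O_\prec(N)$ too.

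Each $n$ counted in Eq. (14) contributes at least $2w_{n,n+1}/(3\tau)$, through the term with $u=n+1$ and $v=n$. Hence

$$
\mathbb E\sum_{E_n\in I}w_{n,n+1}\,\mathbf 1\{E_{n+1}-E_n\le\tau/N\}\le N^{1+\varepsilon/2}\tau. \tag{17}
$$

It remains to bound the weights from below. With $\rho_{un}=\sum_i\psi_i^u(\psi_i^n)^T$,

$$
w_{nu}\ge(\min s)\,\operatorname{tr}\big[\rho_{nn}X\rho_{uu}X+X\rho_{un}X\rho_{un}\big].
$$

Apply Theorem 2 with constant $\varphi$. Apart from an expected number $O(N\eta_*)$ of the indices counted in Eq. (14), two things hold:

- $\rho_{nn}$ and $\rho_{n+1,n+1}$ are within any prescribed small constant of the positive definite matrix $\int\Sigma(e,E_n)\nu\,de$.
- $\rho_{n+1,n}$ is within that constant of zero.

For these indices $w_{n,n+1}\ge c$, and Eq. (17) gives the claim. ∎

## VI. Statistical structural properties of EFs

We now prove Theorem 1 in three steps. Set

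$$
\delta=\eta_*^{1/8},\qquad \tau=\delta^{1/4},\qquad k=\lceil\delta^{-1/4}\rceil .
$$

Because the eigenstates carry random signs, we may assume that $f$ is even under a sign change of each eigenstate.

### A. Sampling nearby levels

For each $l$, let $\omega_l(e)=(1-|e-e_{i_l}|/\delta)_+$. Form a set $F_l$ from $i_l$ and $k-1$ further levels. These are drawn independently of each other and of $g$, with probabilities proportional to $\omega_l(e_j)$.

By Eq. (3), $N^{-1}\sum_j\omega_l(e_j)$ equals $\int\omega_l\nu\,de\asymp\delta$ up to an error $O(N^{-\kappa})$. All $rk$ levels are therefore distinct, except with probability $O(k^2/N\delta)$. We discard this exceptional event.

For a given $n$, put $\mathsf c_j=\sqrt N(\psi_j^n,\dots,\psi_j^{n+p-1})\in\mathbb R^{dp}$. Define the Gram matrix

$$
\Gamma_l=\frac1k\sum_{j\in F_l}\mathsf c_j\mathsf c_j^T .
$$

Call an index $n$ with $E_n\in I$ *good* if the following three conditions hold:

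1. The consecutive spacings of $E_{n-1},\dots,E_{n+p}$ all exceed $\tau/N$.
2. $E_{n+p}-E_n\le\eta_*$.
3. For every $l$,
$$
\|\Gamma_l-1_p\otimes\Sigma(e_{i_l},E_n)\|\le k^{-1/4}. \tag{18}
$$

We claim that the expected number of indices that are not good is $O(N^{1-c})$. For condition 1 this is Lemma 3. Condition 2 fails at most $C/\eta_*$ times, because $I'$ has bounded length.

For condition 3, first fix $g$. By Eq. (12), $\Gamma_l$ differs from the $\omega_l$-weighted mean of $\mathsf c_j\mathsf c_j^T$ by a mean-square error $O_\prec(1/k)$.

Up to the normalization just computed, the entries of this weighted mean are matrix elements of $A_\varphi$. Here $\varphi=\omega_lY/\int\omega_l\nu$, and $Y$ runs through a basis of Hermitian matrices. Since $\|\varphi\|\le C\delta^{-2}$, Theorem 2 bounds the mean-square error by $C\eta_*\delta^{-4}=C\delta^4$. Finally, $\bar\varphi(E)=\operatorname{tr}[Y\Sigma(e_{i_l},E)]+O(\delta)$. Chebyshev's inequality proves the claim.

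### B. Making the levels degenerate

Now fix the sets $F_l$. For $0\le t\le1$, move each level $j\in F_l$ to

$$
e_j(t)=e_j+t(e_{i_l}-e_j).
$$

Let $H_t$ be the Hamiltonian (2) built from these levels and the same matrix $g$, with the profile evaluated at the moved levels.

Only $rk$ levels move, so Eq. (3) remains valid and Lemma 2 holds for $H_t$. It holds simultaneously for all $t$, by a union bound on a polynomially fine grid and Lipschitz continuity of the resolvent.

Writing $|y_j\rangle=\sum_{j'}\partial_1a(e_j(t),e_{j'}(t))\,g_{jj'}|j'\rangle$, we have

$$
\dot H_t=\sum_{j\in\cup F_l}\dot e_j\Big[1\otimes|j\rangle\langle j|+X\otimes\big(|j\rangle\langle y_j|+|y_j\rangle\langle j|\big)\Big],\qquad|\dot e_j|\le\delta .
$$

For $E_n,E_u\in I'$, Eq. (12) and $\|y_j\|\prec1$ give

$$
|\langle u|\dot H_t|n\rangle|\prec\frac{k\delta}N,\qquad \|\dot H_t|n\rangle\|\prec\frac{k\delta}{\sqrt N}. \tag{19}
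$$

Eigenvalues in $I'$ therefore move by $O_\prec(k\delta/N)$, which is smaller than $\tau/N$ by a power of $N$. For a good $n$, the spacings in condition 1 stay above $\tau/2N$ along the whole path. Also, only $O_\prec(1)$ eigenvalues cross the endpoints of $I$.

For such an $n$, first-order perturbation theory gives

$$
\dot\psi_j^n=\sum_{u\ne n}\psi_j^u\,\frac{\langle u|\dot H_t|n\rangle}{E_n-E_u}.
$$

For the terms with $E_u\in I'$, use Eqs. (12) and (19) together with $\sum_u|E_n-E_u|^{-1}\prec N/\tau$. The remaining terms have total norm at most $C\|\dot H_t|n\rangle\|$. The same argument applies to $n+1,\dots,n+p-1$. Integrating in $t$, we obtain

$$
|\mathsf c_j(1)-\mathsf c_j(0)|\prec k\delta/\tau\asymp\delta^{1/2}. \tag{20}
$$

Replacing $H$ by $H_1$ therefore changes the expression in Eq. (7) by $O(N^{-c})$. For good $n$, it changes each $\Gamma_l$ by $O_\prec(\delta^{1/2})$.

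### C. Exact rotational invariance

At $t=1$, both $e_j$ and $a(e_j,\cdot)$ are constant on each $F_l$. Let $O=\bigoplus_lO_l\oplus1$, where $O_l$ is an orthogonal matrix acting on the levels in $F_l$.

Conjugating $H_1$ by $1\otimes O$ only replaces $g$ by $OgO^T$, which has the same law. We may thus rotate the eigenstates of $H_1$ by independent Haar matrices $O_l$ without changing the expectation in Eq. (7).

After this rotation, the vector at level $i_l$ has the law of

$$
\frac{\sqrt k}{|\zeta|}\cdot\frac1{\sqrt k}\sum_{j\in F_l}\zeta_j\,\mathsf c_j(1),
$$

where $\zeta$ is a standard Gaussian vector in $\mathbb R^k$. These vectors $\zeta$ are independent for different $l$.

Conditionally on $H_1$, the second factor is exactly Gaussian, with covariance $\Gamma_l$ evaluated at $t=1$. The first factor is $1+O(k^{-1/2})$ in mean square.

For good $n$, Eqs. (18) and (20) place this covariance within $O(N^{-c})$ of $1_p\otimes\Sigma(e_{i_l},E_n)$. Two centered Gaussian laws with close covariances can be closely coupled, because $\|\Gamma^{1/2}-\Gamma'^{1/2}\|\le\|\Gamma-\Gamma'\|^{1/2}$. The Haar average of $f$ is therefore $\bar f(E_n)+O(N^{-c})$.

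The indices that are not good contribute $O(N^{-c})$. This proves Theorem 1. ∎

For Corollary 1, expand the square in Eq. (8). The diagonal terms give $O(|\mathcal I|^{-1})$. To each off-diagonal term apply Theorem 1 with $r=2$, $p=1$, and the test function

$$
[f(x)-\bar f_i(E)]\,[f(x')-\bar f_j(E)],
$$

whose Gaussian mean is zero. It is Lipschitz in $E$, because $\Sigma$ has constant rank by Eq. (5) and so has a Lipschitz square root. ∎

## VII. Some applications

Throughout this section, any weak-coupling limit is taken after $N\to\infty$, at an energy satisfying Proposition 1(c).

### A. Line shape and weight of the NPT part

Define real functions $\Delta_\alpha$ and $\gamma_\alpha$ by

$$
\Delta_\alpha(e)+i\gamma_\alpha(e)=\lambda^2\sum_\beta X_{\alpha\beta}^2\int\frac{s(e,e')\nu(e')\,de'}{h_\beta+e'-E-i0}.
$$

Appendix C shows that, as $\lambda\to0$, $\varrho(E)\to\sum_\alpha\nu(E-h_\alpha)$ and

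$$
\Sigma_{\alpha\alpha}(e,E)=\frac{1+o(1)}{\pi\varrho(E)}\,
\frac{\gamma_\alpha(e)}{[h_\alpha+e-E-\Delta_\alpha(e)]^2+\gamma_\alpha(e)^2}. \tag{21}
$$

This holds uniformly for $e$ bounded away from the other resonances $E-h_\beta$ with $\beta\ne\alpha$.

The tail of Eq. (21) recovers Eq. (1). By Theorem 1, the numerator $J^n_{\alpha i}$ is asymptotically Gaussian, with variance $\gamma_\alpha(e_i)/(\pi N\varrho)$.

Take a constant $\nu$ and $s=\sigma^2/\nu$. With $R_\alpha=\sum_\beta X_{\alpha\beta}^2$, the half-width is $\gamma_\alpha=\pi\lambda^2\sigma^2R_\alpha$, and the variance of $J^n_{\alpha i}$ is

$$
\frac{\lambda^2\sigma^2R_\alpha}{dN\nu}.
$$

In general it depends on $\alpha$, whereas the estimate in Ref. [1] does not.

The weak-coupling NPT width in Ref. [1] is $w=4\lambda^2\sigma^2\xi_{\rm w}$, where $\xi_{\rm w}$ is the largest eigenvalue of the matrix $(X_{\alpha\beta}^2)$. We take this width as given. By Theorem 2 and Eq. (21), the weight of a typical EF in the window $|E^0_{\alpha i}-E_n|\le w/2$ tends to

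$$
\frac1{\pi d}\sum_\alpha\Big[\arctan\frac{w/2-\Delta_\alpha}{\gamma_\alpha}+\arctan\frac{w/2+\Delta_\alpha}{\gamma_\alpha}\Big]. \tag{22}
$$

This expression does not depend on $\lambda$. Suppose that all $R_\alpha$ are equal, as in the qubit model of Ref. [1]. Then $\xi_{\rm w}=R_\alpha$, and the weight is at most

$$
\frac2\pi\arctan\frac2\pi\approx0.361,
$$

with equality when the level shifts vanish. In this case the NPT part does not dominate, however weak the coupling.

### B. Thermalization of the central system

Theorem 2 with constant $\varphi$ shows that, at any coupling, the reduced density matrix of a typical eigenstate converges to

$$
\rho^S(E)=\int\Sigma(e,E)\,\nu\,de .
$$

By Appendix C,

$$
\rho^S(E)=\frac{\sum_\alpha\nu(E-h_\alpha)|\alpha\rangle\langle\alpha|}{\sum_\alpha\nu(E-h_\alpha)}+O(\lambda^2|\ln\lambda|). \tag{23}
$$

If $\nu(e)\propto\exp(\beta e)$ over the relevant range, the leading term is the Gibbs state. Reference [6] obtained the Gibbs form for window averages. Reference [1] derived it for single eigenstates assuming that the NPT weight dominates, and Eq. (23) shows that this assumption is unnecessary.

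The Gaussian law gives more than $\rho^S$. Measure the environment in its energy basis. Outcome $i$ has probability $|\psi_i^n|^2$ and leaves the central system in the state $\psi_i^n/|\psi_i^n|$. For every smooth even function $f$ on the unit sphere and a typical eigenstate,

$$
\sum_i|\psi_i^n|^2f\Big(\frac{\psi_i^n}{|\psi_i^n|}\Big)-\int\mathbb E\Big[|\xi_e|^2f\Big(\frac{\xi_e}{|\xi_e|}\Big)\Big]\nu(e)\,de\longrightarrow0 \tag{24}
$$

in probability. Here $\xi_e$ is centered Gaussian with covariance $\Sigma(e,E_n)$.

To prove this, cut off large values of $|\xi_e|$ and apply Corollary 1 with all $N$ levels. The cutoff can be removed because both ensembles have total weight $1$.

The limit is a mixture of real Scrooge ensembles [16], the form proposed for projected ensembles in Ref. [17]. Here it is derived for eigenstates, with explicit parameters.

## VIII. Summary and discussions

### A. Summary

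For the model (2), we have proved that typical EFs have independent Gaussian components with covariance $\Sigma(e,E)/N$. This extends the tail formula (1) to a limiting distribution for the peak and the tails alike. It also removes the upper bound on the coupling and allows an energy-dependent, smoothly banded interaction.

### B. Outlook

The theorems concern typical eigenstates at regular energies, and they do not exclude rare exceptional states. They assume Gaussian matrix elements, which is more restrictive than the moment and scaling assumptions of Ref. [1]. They do not treat profiles that vanish identically outside a band, couplings that shrink with $N$, or deterministic local Hamiltonians.

Section VI uses only delocalization, ergodicity, a weak spacing bound, and rotational invariance at exact degeneracy. This suggests a route to other interaction ensembles with these properties.

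## Appendix A: Proof of Lemma 1 and Proposition 1(a,b)

The argument is of Perron–Frobenius type, as in Refs. [11,18]. Put $\Pi_\alpha=|\alpha\rangle\langle\alpha|$. By R1, these projections and $X$ generate all $d\times d$ matrices.

**Lemma A.** Let $h$ and $X$ act on the first factor of $\mathbb C^d\otimes\mathbb C^\mu$, and let $U$ be a subspace. Suppose that for infinitely many $e$ there is a matrix $m(e)$ such that

$$
m(e)XU\subset U,\qquad XU\subset L(e)U,\qquad L(e)=h+e-E-Xm(e)X .
$$

Then $U'=\sum_\alpha\Pi_\alpha XU$ is contained in $U$ and has the form $\mathbb C^d\otimes U_0$. For each such $e$ with $E-e\notin\{h_\alpha\}$, the space $U'$ contains

$$
Y_e=\{y\in U:L(e)y\in XU\}.
$$

*Proof.* The hypotheses give $\dim Y_e\ge\dim XU$ and $(h+e-E)Y_e\subset XU$. Hence $Y_e=(h+e-E)^{-1}XU\subset U'$.

Since $Y_e\subset U$ for infinitely many $e$, taking residues in $e$ gives $U'\subset U$. Then $XU'\subset XU\subset U'$ and $\Pi_\alpha U'\subset U'$. So $U'$ is invariant under all matrices acting on the first factor. ∎

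**Boundedness.** Let $E$ be regular and suppose $L(e)v=0$. Taking the imaginary part of $v^*L(e)v$ gives $Xv=0$. Then $v$ is an eigenvector of $h$ annihilated by $X$, which R1 excludes. Thus $M=L^{-1}$ is bounded and solves Eq. (4) at $\eta=0$.

**Positive fixed points.** Let $\hat M=M$ with $\mu=1$, or $\hat M=M\oplus\bar M$ with $\mu=2$. Define

$$
\hat{\mathcal T}[Z]=\mathcal S[\hat MXZX\hat M^*].
$$

By Eq. (5), this map fixes $\hat B=B\otimes1_\mu$ at $\eta=0$. For $\mu=2$, it acts on the upper off-diagonal block as $\mathcal B$.

Suppose $Z=\hat{\mathcal T}Z\ge0$. Since $s>0$, the range $U$ of $Z(e)$ does not depend on $e$, and $U=\sum_e\hat M(e)XU$. Lemma A applies with $m=\mathcal S[\hat M]$. It gives $\hat M(e)XU\subset U'$, for all $e$ by continuity. Hence

$$
U=\mathbb C^d\otimes U_0. \tag{A1}
$$

**The kernel of $1-\mathcal T$.** This kernel is spanned by Hermitian functions $Y$. Take the largest $t$ for which $Y-tB\ge0$ on $\mathcal J$. This fixed point is singular somewhere, so Eq. (A1) forces it to vanish. This proves Lemma 1(iii).

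**Invertibility of $1-\mathcal B$.** Suppose $\mathcal BY=Y\ne0$. Increase $t$ from zero until

$$
Z=\begin{pmatrix}B&tY\\ tY^*&B\end{pmatrix}
$$

first becomes singular. By Eq. (A1), its range is $\mathbb C^d\otimes U_0$ with $\dim U_0=1$. Both coordinates of a vector spanning $U_0$ are nonzero, because $B>0$.

Invariance of this range under $\hat MX$ forces $MX=\bar MX$. This gives $BX=0$, a contradiction. Since $\mathcal B$ is compact, $1-\mathcal B$ is invertible.

**Continuation.** The operator $1-\mathcal B$ is the linearization of Eq. (4) in $m$. The implicit function theorem gives an analytic solution near $E$ with $B>0$. By uniqueness it agrees with $m$ for $\eta>0$. This proves Proposition 1(a) and the regularity of $M$.

For $E\in I'$ and $\eta$ in a bounded range, Eq. (5) gives $\hat{\mathcal T}\hat B\le(1-c\eta)\hat B$. Positivity then implies $\|\hat{\mathcal T}^j\|\le C(1-c\eta)^j$. This proves Lemma 1(ii) and shows that $1-\mathcal B$ is invertible for $\eta>0$. Continuity, together with $\mathcal B\to0$ as $\eta\to\infty$, completes Lemma 1(i).

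**Almost every energy.** Extend $s$ smoothly and periodically in its first argument and expand it in a Fourier series. The $j$th Fourier coefficient of $m(\cdot,z)$ is the Stieltjes transform of a matrix measure with total variation $O(|j|^{-4})$.

The Stieltjes transform of a finite measure $\mu$ has boundary values almost everywhere. Its supremum over $\eta$ exceeds $t$ on a set of energies of measure at most $C\|\mu\|/t$ [19]. Taking $t=j^{-2}$ and using the Borel–Cantelli lemma, we see that $m(\cdot,E+i\eta)$ converges uniformly for almost every $E$.

Fix such an $E$ at which $\bar B_\eta=\int\operatorname{Im}M\,\nu\,de$ also converges, to a limit with range $U\neq0$. Since $c\bar B_\eta\le B(e)\le C\bar B_\eta$, it suffices to show that $U=\mathbb C^d$.

Let $P_\eta$ project onto the eigenvectors belonging to the $\dim U$ largest eigenvalues of $\bar B_\eta$. For $u\in U$, put $y_\eta(e)=M(e)XP_\eta u$. Since $P_\eta\le CB(e)$, Eq. (5) gives

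$$
\int|v^*y_\eta|^2\nu\,de\le C|u|^2\,v^*\bar B_\eta v .
$$

A subsequence of $y_\eta$ therefore converges weakly in $L^2$ to a function $y$ with values in $U$. In the limit, $L(e)y(e)=Xu$ almost everywhere, and $m(e)Xu=\mathcal S[y](e)\in U$. Lemma A gives $U=\mathbb C^d$ or $XU=0$.

In the latter case, $\Theta\to0$ and $\operatorname{ran}X\subset U^\perp$. By Eq. (5), $v\in U^\perp$ exactly when $\Theta^{1/2}Mv\to0$ in $L^2$. The identity

$$
Mhv=v+(z-e)Mv+MXmXv
$$

then shows that $U^\perp$ is invariant under $h$. It is also nonzero and invariant under $X$, so it is all of $\mathbb C^d$. This contradicts $U\ne0$ and proves Proposition 1(b). ∎

## Appendix B: Proof of Lemma 2

We follow the standard Schur-complement method [20]. Let $G^{(i)}$ be the resolvent with environmental level $i$ removed. Then

$$
G_{ii}^{-1}=h+e_i-z+XW_{ii}-X\sum_{j,l\ne i}W_{ij}G^{(i)}_{jl}W_{li}\,X .
$$

The row $(W_{ij})_j$ is independent of $G^{(i)}$. By Gaussian concentration of quadratic forms, the double sum differs from its conditional mean by

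$$
O_\prec\big(N^{-1}\|G^{(i)}\|_{\rm HS}\big)=O_\prec\Big(\sqrt{\operatorname{Im}\operatorname{tr}G^{(i)}/(N^2\eta)}\Big).
$$

After padding with zeros, $G-G^{(i)}$ has rank at most $d$ and norm at most $2/\eta$. The conditional mean is therefore $m_N(e_i)+O(1/N\eta)$, with $m_N$ as in Sec. IV B.

Put $\Lambda=\sup_e\|m_N-m\|$. Work on the event $\Lambda\le c_0$, for a small constant $c_0$. There $\operatorname{Im}\operatorname{tr}G\le CN$, because $s\geq\min s>0$. Inverting the Schur formula gives

$$
G_{ii}=M_i+M_iX(m_N-m)(e_i)XM_i+O(\Lambda^2)+O_\prec\big((N\eta)^{-1/2}\big). \tag{B1}
$$

In particular the $G_{ii}$ are bounded, so $m_N$ has bounded Lipschitz norm. Summing Eq. (B1) against $s(e,e_i)/N$ and using Eq. (3), we get

$$
(1-\mathcal B)(m_N-m)=O(\Lambda^2+N^{-\kappa})+O_\prec\big((N\eta)^{-1/2}\big).
$$

By Lemma 1(i), the bound $\Lambda\le c_0$ therefore improves to $\Lambda\prec N^{-\kappa}+(N\eta)^{-1/2}$.

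For a sufficiently large constant $\eta$, the bound $\Lambda\le c_0$ holds deterministically. Lower $\eta$ in steps of $N^{-10}$ and apply the improvement at each step. Since $m_N$ and $m$ are $CN^2$-Lipschitz in $z$, this proves Eq. (11), uniformly in $z$.

At $\eta=N^{-1+\varepsilon}$, the bound $\operatorname{Im}\operatorname{tr}G\le CN$ gives the eigenvalue count. The inequality

$$
|\psi_i^n|^2\le\eta\operatorname{tr}\operatorname{Im}G_{ii}(E_n+i\eta)
$$

gives the first bound in Eq. (12).

For the second bound, the term $j=i$ in $y$ is negligible and may be dropped. With $|w\rangle=\sum_{j\ne i}W_{ij}|j\rangle$, the Schur formula gives

$$
\langle y|G|y\rangle=\langle y|G^{(i)}|y\rangle+\langle y|G^{(i)}|w\rangle XG_{ii}X\langle w|G^{(i)}|y\rangle .
$$

Each factor is $O_\prec(1)$, by the same concentration estimate and Eq. (11). Taking imaginary parts at $E_n+i\eta$ completes the proof, since $\varepsilon$ is arbitrary. ∎

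## Appendix C: Weak coupling

Restore $\lambda$, write $x_\alpha=h_\alpha+e-E$, and define

$$
m_0=\mathcal S\big[\operatorname{diag}(x_\alpha-i0)^{-1}\big].
$$

Under the hypothesis of Proposition 1(c), $\operatorname{Im}m_0\ge c$. Let $m$ range over a small closed Lipschitz ball around $m_0$. For $0\le\eta\le\lambda^2$, put

$$
M=(h+e-z-\lambda^2XmX)^{-1},\qquad \sigma_\alpha=(XmX)_{\alpha\alpha}.
$$

By R1, $\operatorname{Im}\sigma_\alpha\ge c$.

At most one of the $x_\alpha$ is small. If all $x_\beta$ with $\beta\neq\alpha$ are bounded away from zero, the Schur formula gives

$$
M_{\alpha\alpha}^{-1}=x_\alpha-i\eta-\lambda^2\sigma_\alpha(e)+O(\lambda^4),\qquad
M_{\alpha\beta},\,M_{\beta\alpha}=O(\lambda^2)M_{\alpha\alpha}. \tag{C1}
$$

The remaining block is $\operatorname{diag}(x_\beta^{-1})+O(\lambda^2)$. Since $\sigma_\alpha$ is Lipschitz, for all $e$ we have

$$
M=\operatorname{diag}\big[x_\alpha-i\eta-\lambda^2\sigma_\alpha(E-h_\alpha)\big]^{-1}+O\Big(\frac{\lambda^2}{\lambda^2+\min_\alpha|x_\alpha|}\Big).
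$$

Hence, for any smooth weight $f$,

$$
\int fM\,de=\operatorname{diag}\int\frac{f\,de}{x_\alpha-i0}+O(\lambda^2|\ln\lambda|). \tag{C2}
$$

Apply this with the weights $s(e',\cdot)\nu$ and $\partial_1s(e',\cdot)\nu$. For small $\lambda$, the map $m\mapsto\mathcal S[M]$ then sends the ball into itself.

The ball is convex and compact in the supremum norm, so Schauder's theorem gives a fixed point. For $\eta>0$, this fixed point is the unique solution of Eq. (4). Compactness as $\eta\downarrow0$ proves Proposition 1(c), with $m=m_0+O(\lambda^2|\ln\lambda|)$.

Equations (5) and (C1) now give Eq. (21). Equation (C2) with $f=\nu$ gives Eq. (23) and the limit of $\varrho$. ∎
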